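# A short proof of the Deaconu–Kumjian–Quigg theorem on group actions on topological graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a locally compact group $G$ act freely and properly on a topological graph $E$. Deaconu, Kumjian and Quigg proved that $C^*(E)\rtimes_r G$ is strongly Morita equivalent to $C^*(E/G)$. We give a short proof in full generality. Beyond basic facts about the objects in the statement, it uses only the gauge-invariant uniqueness theorem and the Stone–Weierstrass theorem. The main point is that a dense subalgebra of $C^*(E)$ is spanned by elements $yfz^*$, where $f$ is a function on the vertices and $y,z$ are $G$-invariant operators coming from $E/G$. Averaging such an element over $G$ amounts to averaging $f$.

## 1. Introduction

**Theorem** (Deaconu–Kumjian–Quigg [DKQ, Theorem 5.6]). *If a locally compact group $G$ acts freely and properly on a topological graph $E$, then $C^*(E)\rtimes_r G$ and $C^*(E/G)$ are strongly Morita equivalent.*

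We prove exactly this statement. We assume no countability, amenability or unimodularity, and the range map of $E$ need not be proper or surjective.

### Previous proofs

For a graph without edges, the theorem is Green's [Gr]. For discrete graphs it goes back to Kumjian and Pask [KP], and Pask and Raeburn [PR] gave a proof using generalized fixed-point algebras.

The proof in [DKQ] has three parts.

1. It embeds $C^*(E/G)$ in $M(C^*(E))$, using a theory of relative multiplier bimodules developed for the purpose.
2. It identifies the image with Rieffel's generalized fixed-point algebra by successive approximations.
3. It invokes Rieffel's theorems on proper and saturated actions [R1, R2].

Kaliszewski, Quigg and Robertson [KQR] streamlined the first part by proving a functoriality theorem for Cuntz–Pimsner algebras. Gillespie, Hall, Jones and Tobolski [GHJT] used that theorem, together with Rieffel's fixed-point algebra, to prove the Morita equivalence for second countable topological quivers. Recently Gothe, Quigg and Tobolski [GQT] obtained the embedding from a theory of non-proper factor maps, again through [KQR].

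These are the most economical treatments I know. All of them rest on relative multiplier bimodules, and those that reach the Morita equivalence also rest on Rieffel's theory. They contain further results, such as those on quivers, which are not treated here.

### What is new

The contribution is the proof, which needs neither of those two theories. Its key step is an exact algebraic factorization. Put $A=C_c(E^0)$ and $X=C_c(E^1)$, viewed inside $C^*(E)$. Let $Y$ be the space of $G$-invariant operators obtained by pulling back $C_c(E^1/G)$. We show that

$$X=YA,\qquad\text{and hence}\qquad X^nA(X^m)^*=Y^nA(Y^m)^*.$$

These are equalities of linear spans, with no closures. The table shows what happens to each part of the earlier argument.

| Task | Earlier proofs | This proof |
|---|---|---|
| Represent $E/G$ | Relative multiplier bimodules and extension theorems | One formula on a Hilbert space, (4) |
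| Check covariance | Compare compact operators on two correspondences | An inclusion of ranges, from $X=YA$ |
| Identify the averages | Successive approximations in [DKQ] | One identity, (8) |
| Obtain the equivalence | Rieffel's theorems | Compute two operator products, (9) and (11), and apply Stone–Weierstrass |

We do not use Green's theorem, any other imprimitivity theorem, or any result of [DKQ]. The gauge-invariant uniqueness theorem, which we do use, is also used in the earlier proofs.

Several ideas are borrowed. Pulling back along the quotient map and applying gauge-invariant uniqueness comes from [DKQ], as do the topological facts in Lemma 1, which we prove directly. Testing covariance by an inclusion of ranges is a known device; see [MS, Proposition 2.16] for a general form. The operators $V_a$ of Section 6 come from the approach of Exel and Meyer to Rieffel's bimodule; see [Me].

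## 2. Definitions and quoted facts

For linear spaces $S,T$ of operators, $ST$ denotes the linear span of the products, **without closure**. We use the same notation when $T$ consists of vectors. We write $[S]$ for the norm closure and put $S^0=\mathbb C1$. Inner products are linear in the second variable. Integrals over $G$ use left Haar measure, and $\Delta$ is the modular function.

### Graph algebras

The background here is from [Ka, §§1–4]. A *topological graph* $E$ consists of locally compact Hausdorff spaces $E^0,E^1$, a continuous map $r:E^1\to E^0$ and a local homeomorphism $s:E^1\to E^0$. The correspondence $\mathcal H(E)$ over $C_0(E^0)$ is the completion of $C_c(E^1)$ for the operations

$$\langle\xi,\xi'\rangle(v)=\sum_{s(e)=v}\overline{\xi(e)}\xi'(e),\qquad (f\xi f')(e)=f(r(e))\,\xi(e)\,f'(s(e)).$$

The inner product of two elements of $C_c(E^1)$ lies in $C_c(E^0)$. We write $\varphi$ for the left action.

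A vertex is *regular* if it has a neighbourhood $W\subset r(E^1)$ with $r^{-1}(W)$ compact. The regular vertices form an open set $E^0_{\rm rg}$, and

$$C_0(E^0_{\rm rg})=\varphi^{-1}\bigl(\mathcal K(\mathcal H(E))\bigr)\cap(\ker\varphi)^\perp$$

by [Ka, Propositions 1.24 and 2.8].

A *Toeplitz representation* consists of a linear map $\tau$ on $\mathcal H(E)$ and a $*$-homomorphism $\pi$ on $C_0(E^0)$, with values in a $C^*$-algebra, such that

$$\tau(\xi)^*\tau(\xi')=\pi(\langle\xi,\xi'\rangle),\qquad \pi(f)\tau(\xi)=\tau(f\xi),\qquad \tau(\xi)\pi(f)=\tau(\xi f).$$

It induces a $*$-homomorphism $\tau^{(1)}$ on $\mathcal K(\mathcal H(E))$ with $\tau^{(1)}(\theta_{\xi,\xi'})=\tau(\xi)\tau(\xi')^*$. It is *covariant* if $\pi(f)=\tau^{(1)}(\varphi(f))$ for all $f\in C_0(E^0_{\rm rg})$.

The algebra $C^*(E)$ is generated by the universal covariant representation. That representation is injective, so we regard $C_0(E^0)$ and $\mathcal H(E)$ as subsets of $C^*(E)$.

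**Gauge-invariant uniqueness theorem** [Ka, Theorem 4.5]. *Let $(\tau,\pi)$ be a covariant representation of a topological graph $F$, generating a $C^*$-algebra $Q$. Suppose that $\pi$ is injective, and that for each $t\in\mathbb T$ some automorphism of $Q$ fixes every $\pi(b)$ and multiplies every $\tau(\eta)$ by $t$. Then the induced map $C^*(F)\to Q$ is an isomorphism.*

Inside $C^*(E)$, put

$$A=C_c(E^0),\qquad X=C_c(E^1),\qquad \mathcal C=\sum_{n,m\ge0}X^nA(X^m)^*. \tag{1}$$

We have $AA=A=A^*$, $AX=X=XA$ and $X^*X\subset A$. Hence $\mathcal C$ is a dense $*$-subalgebra of $C^*(E)$, and $A\mathcal C=\mathcal C=\mathcal CA$. Writing $a\in\mathcal C$ as $\sum a_if_i$ and taking $f=1$ on the supports of the $f_i$, we see that

$$\text{for every }a\in\mathcal C\text{ there is }f\in A\text{ with }a=af. \tag{2}$$

### Actions

From now on $G$ acts continuously, freely and properly on $E^0$ and $E^1$, and $r,s$ are equivariant. Properness implies that $\{g: gK\cap L\neq\emptyset\}$ is compact for all compact $K,L\subset E^0$.

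The action $\alpha$ on $C^*(E)$ in the theorem is given by

$$\alpha_g(f)(v)=f(g^{-1}v),\qquad \alpha_g(\xi)(e)=\xi(g^{-1}e).$$

It commutes with the gauge action of $\mathbb T$, given by $\gamma_t(f)=f$ and $\gamma_t(\xi)=t\xi$.

Put $F^i=E^i/G$, write $q$ for both quotient maps, and write $r,s$ also for the induced continuous maps $F^1\to F^0$. As for any proper action, the spaces $F^i$ are locally compact Hausdorff and $q$ is open. Consequently each compact subset of $F^i$ lies in the image of a compact subset of $E^i$.

## 3. The quotient graph

**Lemma 1.**

(a) *For $v\in E^0$, the map $q:s^{-1}(v)\to s^{-1}(q(v))$ is bijective.*

(b) *Every $e\in E^1$ has an open neighbourhood $U$ such that $s$ is injective on $GU$. Moreover, $F=E/G$ is a topological graph.*

(c) *If $K\subset F^1$ and $L\subset E^0$ are compact and $d\in\{r,s\}$, then $q^{-1}(K)\cap d^{-1}(L)$ is compact.*

(d) *If $q(v)$ is regular, then $v$ is regular.*

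*Proof.* (a) If $s(q(e))=q(v)$, then by freeness exactly one $g\in G$ satisfies $s(ge)=v$.

(b) If there is no such $U$, there are nets $e_i\to e$, $e_i'\to e$ and $g_i\in G$ with $g_ie_i\ne e_i'$ and $g_is(e_i)=s(e_i')$. By properness we may pass to a subnet with $g_i\to g$. Then $gs(e)=s(e)$, so $g=1$. Thus $g_ie_i\to e$, contradicting the injectivity of $s$ near $e$.

It follows that $s:F^1\to F^0$ is injective on the open set $q(U)$. This map is also open, because $s\circ q=q\circ s$ is open. So it is a local homeomorphism.

(c) Choose a compact $K'\subset E^1$ with $K\subset q(K')$. The set in question is closed, and it is contained in the compact set $\{g: g\,d(K')\cap L\neq\emptyset\}\cdot K'$.

(d) Let $W\subset r(F^1)$ be a neighbourhood of $q(v)$ with $K=r^{-1}(W)$ compact. Let $L\subset q^{-1}(W)$ be a compact neighbourhood of $v$. Then $L\subset r(E^1)$, because $r(E^1)$ is $G$-invariant. Also $r^{-1}(L)=q^{-1}(K)\cap r^{-1}(L)$ is compact by (c). ∎

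For $\eta\in C_c(F^1)$ and $f\in A$, define

$$(\eta\diamond f)(e)=\eta(q(e))\,f(s(e)),\qquad f^\natural(q(v))=\int_G f(g^{-1}v)\,dg .$$

By Lemma 1(c), $\eta\diamond f\in X$. By Lemma 1(a),

$$\langle\eta\diamond f,\eta'\diamond f'\rangle=\bar f\,\bigl(\langle\eta,\eta'\rangle\circ q\bigr)\,f'. \tag{3}$$

The function $f^\natural$ is well defined by left invariance of Haar measure, and it is supported in $q(\operatorname{supp}f)$. It is continuous because, for $v$ in a compact set, the integrand vanishes outside a fixed compact subset of $G$.

**Lemma 2.**

(a) *Every $\xi\in X$ is a finite sum of functions $\eta\diamond f$.*

(b) *Every $b\in C_c(F^0)$ has the form $f^\natural$ with $f\in A$.*

*Proof.* (a) By a partition of unity, we may assume that $\operatorname{supp}\xi\subset U$, with $U$ as in Lemma 1(b). Let $f=\xi\circ(s|_U)^{-1}\in C_c(s(U))$, and choose $\eta\in C_c(q(U))$ equal to $1$ on $q(\operatorname{supp}\xi)$. Extend both functions by zero. Then $\eta\diamond f=\xi$:

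- If $e\in U$, then $(\eta\diamond f)(e)=\eta(q(e))\xi(e)=\xi(e)$.
- If $e\in GU\setminus U$, then $s(e)\notin s(U)$, so $f(s(e))=0$.
- If $e\notin GU$, then $\eta(q(e))=0$.

(b) Choose $f_0\geq0$ in $A$ that is strictly positive on a compact set whose image contains $\operatorname{supp}b$. Then $f_0^\natural>0$ on $\operatorname{supp}b$, so $b=cf_0^\natural$ for some $c\in C_c(F^0)$. Take $f=(c\circ q)f_0$. ∎

## 4. Representing $C^*(F)$

Represent $C^*(E)$ faithfully and nondegenerately on a Hilbert space $H$ on which $\alpha$ and $\gamma$ are implemented by unitaries. For example, take the regular representation for the action of $G\times\mathbb T$, induced from a faithful nondegenerate representation. Conjugation by these unitaries extends each $\alpha_g$ and $\gamma_t$ to an automorphism of $\mathbb B(H)$.

Since $\mathcal C=A\mathcal C$, the space $AH$ is dense in $H$. So an operator $T\in\mathbb B(H)$ is determined by the products $Tf$ with $f\in A$.

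**Proposition 3.** *The formulas*

$$\pi(b)f=(b\circ q)f,\qquad \tau(\eta)f=\eta\diamond f\qquad\bigl(b\in C_0(F^0),\ \eta\in C_c(F^1),\ f\in A\bigr) \tag{4}$$

*define a covariant representation of $F$ on $H$. The $C^*$-algebra $Q$ that it generates is isomorphic to $C^*(F)$. Every element of $Y=\tau(C_c(F^1))$ is fixed by every $\alpha_g$, and*

$$X=YA. \tag{5}$$

*Proof.* **Existence.** The nondegenerate faithful representation of $C_0(E^0)$ on $H$ extends to a faithful representation of $C_b(E^0)$. Composing it with $b\mapsto b\circ q$ gives an injective $*$-homomorphism $\pi$ satisfying (4).

For $x=\sum_i f_ix_i\in AH$, equation (3) gives

$$\Bigl\|\sum_i(\eta\diamond f_i)x_i\Bigr\|^2=\bigl(x\mid\pi(\langle\eta,\eta\rangle)x\bigr)\le\|\eta\|^2\|x\|^2 .$$

So $x\mapsto\sum_i(\eta\diamond f_i)x_i$ is well defined and extends to an operator $\tau(\eta)$ of norm at most $\|\eta\|$. This operator satisfies (4), and (5) is now Lemma 2(a).

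**Relations.** Equation (3) says that $\tau(\eta)^*\tau(\eta')=\pi(\langle\eta,\eta'\rangle)$. Since $X=AX$, the product $\pi(b)\xi$ is the function $(b\circ q\circ r)\xi$ for every $\xi\in X$. Hence

$$\pi(b)\tau(\eta)f=(b\eta)\diamond f=\tau(b\eta)f,\qquad \tau(\eta)\pi(b)f=(\eta b)\diamond f=\tau(\eta b)f .$$

Thus $(\tau,\pi)$ extends by continuity to a Toeplitz representation of $F$. Applying $\alpha_g$ and $\gamma_t$ to (4), and using $\alpha_g(\eta\diamond f)=\eta\diamond\alpha_g(f)$, we get

$$\alpha_g(\tau(\eta))=\tau(\eta),\qquad\gamma_t(\tau(\eta))=t\,\tau(\eta),\qquad\gamma_t(\pi(b))=\pi(b). \tag{6}$$

**Covariance.** Let $P$ be the projection onto $[YH]$. The identities

$$\tau^{(1)}(T)\tau(\eta)=\tau(T\eta),\qquad \tau^{(1)}(T)(1-P)=0$$

hold for rank-one operators $T$, and so for all $T\in\mathcal K(\mathcal H(F))$. For $b\in C_0(F^0_{\rm rg})$ they give $\tau^{(1)}(\varphi(b))=\pi(b)P$. It remains to show that $\pi(b)P=\pi(b)$, or equivalently that $\pi(\bar b)H\subset PH$.

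Let $f\in A$. By Lemma 1(d), the function $\pi(\bar b)f=(\bar b\circ q)f$ lies in $C_0(E^0_{\rm rg})$. By covariance in $C^*(E)$, it therefore lies in $[XX^*]$. Using (5), we obtain

$$\pi(\bar b)AH\subset[XH]=[YAH]\subset PH .$$

As $AH$ is dense, $(\tau,\pi)$ is covariant.

Finally, $\pi$ is injective and (6) holds, so the gauge-invariant uniqueness theorem gives $Q\cong C^*(F)$. ∎

Put $B=\pi(C_c(F^0))$. Applying (1) to the graph $F$ shows that

$$Q_0=\sum_{n,m\ge0}Y^nB(Y^m)^*$$

is dense in $Q$.

## 5. Averaging

**Proposition 4.** *For each $a\in\mathcal C$ there is an operator $\Phi(a)\in\mathbb B(H)$ such that*

$$(x\mid\Phi(a)x')=\int_G(x\mid\alpha_g(a)x')\,dg\qquad(x,x'\in H),$$

*and these integrals converge absolutely. Moreover, $\Phi(\mathcal C)=Q_0$.*

*Proof.* First let $f\in A$ with $f\geq 0$. For compact $K\subset G$, put $f_K=\int_K\alpha_g(f)\,dg\in C_0(E^0)$. Then $0\le f_K\le f^\natural\circ q$. For each $f'\in A$, properness gives $f_Kf'=(f^\natural\circ q)f'$ once $K$ is large enough. So the bounded net $(f_K)$ converges strongly to $\pi(f^\natural)$.

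The nonnegative continuous function $g\mapsto(x\mid\alpha_g(f)x)$ therefore has integral $(x\mid\pi(f^\natural)x)$. By polarization and linearity, $\Phi(f)$ exists and equals $\pi(f^\natural)$ for every $f\in A$.

Next, (5) gives $X^{n+1}A=YAX^nA=YX^nA$. By induction, $X^nA=Y^nA$ for all $n$. Hence

$$X^nA(X^m)^*=(X^nA)(X^mA)^*=Y^nA(Y^m)^*. \tag{7}$$

So $\mathcal C$ is the linear span of the elements $yfz^*$ with $y\in Y^n$, $z\in Y^m$ and $f\in A$. Since $y$ and $z$ are invariant, $\alpha_g(yfz^*)=y\,\alpha_g(f)\,z^*$. Thus $\Phi(yfz^*)$ exists, and

$$\Phi(yfz^*)=y\,\pi(f^\natural)\,z^*. \tag{8}$$

By Lemma 2(b), the right-hand sides span exactly $Q_0$. ∎

## 6. Proof of the theorem

For $a\in\mathcal C$, define

$$V_a:H\to L^2(G,H),\qquad (V_ax)(g)=\alpha_g(a)x .$$

By Proposition 4, $\int_G\|\alpha_g(a)x\|^2\,dg=(x\mid\Phi(a^*a)x)$. So $V_a$ is a bounded operator, and

$$V_a^*V_{a'}=\Phi(a^*a'). \tag{9}$$

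Let $N=\{V_a:a\in\mathcal C\}$. We compute $[N^*N]$ and $[NN^*]$.

**Step 1: $[N^*N]=Q$.** By (2), $\mathcal C^*\mathcal C=\mathcal C$. So (9) and Proposition 4 give $N^*N=Q_0$, which is dense in $Q$.

**Step 2: $[NN^*]\cong C^*(E)\rtimes_rG$.** We use the right-handed form of the regular representation on $L^2(G,H)$:

$$(\tilde a\zeta)(g)=\alpha_g(a)\zeta(g),\qquad(\rho_h\zeta)(g)=\Delta(h)^{1/2}\zeta(gh).$$

The unitary $(J\zeta)(g)=\Delta(g)^{-1/2}\zeta(g^{-1})$ carries it to the usual left-handed form. For $k\in C_c(G,C^*(E))$, let $R(k)$ be the integrated form of $\Delta^{-1/2}k$. Thus, for $\zeta\in C_c(G,H)$,

$$(R(k)\zeta)(g)=\int_G\alpha_g(k(h))\,\zeta(gh)\,dh,\qquad \|R(k)\|\le\int_G\|k(h)\|\,\Delta(h)^{-1/2}\,dh. \tag{10}$$

Since $C^*(E)$ acts faithfully on $H$, the closure $D$ of the range of $R$ is the reduced crossed product [Pe, Theorem 7.7.5]. We show that $[NN^*]=D$.

For $c\in\mathcal C$ and $\zeta\in C_c(G,H)$, we have $V_c^*\zeta=\int_G\alpha_h(c^*)\zeta(h)\,dh$. Substituting $gh$ for $h$ gives

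$$V_aV_c^*=R(k_{a,c}),\qquad\text{where } k_{a,c}(h)=a\,\alpha_h(c^*). \tag{11}$$

Here $k_{a,c}$ has compact support. Indeed, by (2) we can write $a=af$ and $c=cf'$ with $f,f'\in A$, and by properness $f\alpha_h(\bar f')=0$ for $h$ outside a compact set. So $NN^*\subset D$.

For the reverse inclusion, let $\mathcal S$ be the linear span of the functions

$$(h,v)\mapsto f(v)\,f'(h^{-1}v)\qquad(f,f'\in A)$$

on $G\times E^0$. By properness, $\mathcal S$ is a $*$-subalgebra of $C_c(G\times E^0)$ under pointwise operations. For each compact subset of $G\times E^0$, it contains a function equal to $1$ on that subset. It separates points, because $(h,v)\mapsto(v,h^{-1}v)$ is injective by freeness. By the Stone–Weierstrass theorem, $\mathcal S$ is dense in $C_0(G\times E^0)$.

For $a\in\mathcal C$ and $\sigma\in C_c(G\times E^0)$, write $a\sigma$ for the function $h\mapsto a\,\sigma(h,\cdot)$. If $\sigma\in\mathcal S$, then $a\sigma$ is a finite sum of functions $k_{af,\bar f'}$, so $R(a\sigma)\in NN^*$.

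Now let $\sigma\in C_c(G\times E^0)$ be arbitrary. Choose $\sigma_n\in\mathcal S$ converging uniformly to $\sigma$, and choose $\chi\in\mathcal S$ equal to $1$ on $\operatorname{supp}\sigma$. Then $\chi\sigma_n\to\sigma$ uniformly, with supports in a fixed compact set. By the estimate in (10), $R(a\sigma)\in[NN^*]$.

In particular, take $\sigma(h,v)=\psi(h)f(v)$, where $\psi\in C_c(G)$ and $af=a$. Then $a\sigma$ is the function $h\mapsto\psi(h)a$. As $\mathcal C$ is dense in $C^*(E)$, the images of these functions under $R$ span a dense subspace of $D$. Hence $[NN^*]=D$.

**Step 3: the bimodule.** Put $M=[NN^*N]$. By Steps 1 and 2, $M=[DN]=[NQ]$. So $M$ is a $D$–$Q$ bimodule under composition of operators, and

$$[MM^*]=[DNN^*D]=D,\qquad[M^*M]=[QN^*NQ]=Q .$$

With the inner products ${}_D\langle m_1,m_2\rangle=m_1m_2^*$ and $\langle m_1,m_2\rangle_Q=m_1^*m_2$, the space $M$ is therefore a $D$–$Q$ imprimitivity bimodule. Since $D\cong C^*(E)\rtimes_rG$ and $Q\cong C^*(E/G)$, the theorem is proved. ∎

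**Remark.** The proof also recovers the identification of $C^*(E/G)$ with the generalized fixed-point algebra used in [DKQ]. That algebra is the closed span of the averages of the elements $\bar faf'$, with $a\in C^*(E)$ and $f,f'\in A$. Such an average equals $V_f^*\tilde aV_{f'}$, which is norm continuous in $a$. The closed span is therefore $[\Phi(A\mathcal CA)]=[\Phi(\mathcal C)]=Q$.
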